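\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\title{Tjurina numbers of complete intersection curves and the $4/3$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H20; Secondary 14B05, 14M10, 32S05}
\keywords{Curve singularity, complete intersection, Milnor number, Tjurina number,
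K\"ahler differentials}

\begin{document}

\begin{abstract}
The Milnor and Tjurina numbers of a plane curve singularity satisfy the
Dimca--Greuel inequality $\mu/\tau<4/3$. We prove that this inequality fails for
complete intersection curves in $\C^n$ for every $n\ge 3$, and that $\mu/\tau$ comes
arbitrarily close to $\sqrt2$ as $n$ grows. Our examples are ordinary singularities,
i.e., their tangent cones are reduced complete intersections. We compute the minimal
Tjurina number of an ordinary singularity of a given multidegree, provided one of the
degrees is large compared with the others. For ordinary singularities in $\C^3$ we show
that the optimal bound is $\mu/\tau<(10+4\sqrt{22})/21$.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Let $C\subset(\C^n,0)$ be a singular germ of a reduced complete intersection curve. Its
Milnor number $\mu$ is the first Betti number of a smoothing of $C$, and its Tjurina
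number $\tau$ is the dimension of the base of its miniversal deformation. These numbers
are equal if $C$ is quasi-homogeneous (see \cite{Greuel}). In general one has
$$1\le \mu/\tau<2$$
(see \cite{DG}), and one would like to know how large the ratio can really be.

For plane curves the answer is known. Dimca and Greuel asked in \cite{DG} whether in this
case
$$\mu/\tau<4/3,$$
and showed that no smaller constant can work. The inequality was proved for plane
branches in \cite{AABM} and \cite{GH-Saito}, and for all plane curves by Almir\'on
\cite{Almiron}. In the same paper Almir\'on posed the problem of finding the optimal
constant for isolated complete intersection singularities of any given dimension and
codimension. For curves the first thing to decide is whether this constant remains equal
to $4/3$ in higher codimension. We know of no earlier example of a complete intersection
curve with $\mu/\tau\ge 4/3$.

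In this paper we show that the bound $4/3$ is false in every codimension greater than
one. For instance, the space curve
$$\prod_{c=1}^{9}(y-cx)+z^9=0,\qquad \prod_{c=1}^{45}(90z-cx)+x^{46}=0$$
has $\mu=20656$ and $\tau=15483$ at the origin, so that $3\mu-4\tau=36$ (see Example
\ref{main-ex}). More generally, for $n\ge3$ let us set
$$c_n=\frac14+\frac{5}{12(n-2)},\qquad
\rho_n=\Bigl(\frac12-2c_n+\sqrt{4c_n^2+c_n}\Bigr)^{-1}.$$
The sequence $\rho_n$ increases from $\rho_3=(10+4\sqrt{22})/21\approx1.3696$ to the limit
$\sqrt2$. We construct complete intersection curves in $\C^n$ for which $\mu/\tau$ tends
to $\rho_n$ (see Theorem \ref{ratio-thm}).

These curves are {\it ordinary}: the initial forms of their equations define a reduced
union of lines. The Milnor number of such a curve depends only on the degrees of these
forms. We find the minimal possible value of $\tau$ when the largest degree is big
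enough compared with the others (see Theorem \ref{min-thm}). For plane curves the
corresponding problem was solved by Brian\c{c}on, Granger and Maisonobe \cite{BGM}. We
also prove that $\mu/\tau<\rho_n$ in the same range of degrees, and that
$\mu/\tau<\rho_3$ for all ordinary singularities in $\C^3$ (see Theorem
\ref{optimal-thm}). Thus, $\rho_3$ is the optimal constant for ordinary space curves. We
do not determine the optimal constant for arbitrary complete intersection curves in
$\C^n$; our results only place it between $\rho_n$ and $2$.

The difference $\mu-\tau$ is the dimension of the space of $1$-forms on $C$ modulo
torsion and exact forms. To make it large we put $C$ on the cone over a smooth curve $Y$
of high genus. The forms $x_idx_j-x_jdx_i$ vanish on the tangent cone of $C$, but on $C$
itself their multiples have leading terms given by sections of twists of the canonical
bundle of $Y$. The gain over the plane case comes from the positivity of this bundle.
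What remains is a maximal rank problem for a certain bilinear form. We solve it by
choosing all the tangent lines of $C$ to be real, which makes the form positive
definite.

Several ingredients are borrowed. The passage from $x_idx_j-x_jdx_i$ to twisted
canonical sections is the Gaussian map of Wahl \cite{Wahl-Gauss}. Producing a large
difference $\mu-\tau$ by adding terms of the next degree to a homogeneous equation is a
standard device for hypersurfaces (see \cite{Wahl-qh}, \cite{Almiron}). Leading terms of
the forms $x_idx_j-x_jdx_i$ on a perturbed union of lines, taken modulo exact forms, were
recently used by Gao \cite{Gao} to disprove Berger's conjecture.

Here is the plan of the paper. Section \ref{diff-sec} contains the description of
$\mu-\tau$ in terms of differentials and the basic facts on ordinary singularities. In
Section \ref{bound-sec} we bound $\tau$ from below in terms of the degrees, and in
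Section \ref{cone-sec} we construct curves for which this bound is attained. The
consequences for $\mu/\tau$ are derived in Section \ref{ratio-sec}.

\medskip

\noindent
{\it Notation and conventions}. The ground field is $\C$, and $n\ge3$. The coordinates
on $\C^n$ are $x_0,\ldots,x_{n-1}$. We identify a curve singularity with its complete
local ring
$$A=\C[[x_0,\ldots,x_{n-1}]]/(f_1,\ldots,f_{n-1}),$$
which is assumed to be reduced of dimension one. We write $\mg$ for its maximal ideal,
$\wt A$ for its normalization, $r$ for the number of branches, and
$\delta=\dim\wt A/A$. The module of differentials is
$\Om_A=\bigl(\bigoplus_j A\,dx_j\bigr)/(df_1,\ldots,df_{n-1})$. For a real number $v$ we
set $v_+=\max(v,0)$.

\section{Differentials on complete intersection curves}\label{diff-sec}

\subsection{The difference $\mu-\tau$}

Recall that $\tau$ is the dimension of the cokernel of the Jacobian matrix
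$(\partial f_i/\partial x_j):A^n\to A^{n-1}$, and that
\begin{equation}\label{Milnor-eq}
\mu=2\delta-r+1
\end{equation}
(see \cite{BG}). Let $\wt\Om$ be the module of regular $1$-forms on the normalization,
and let $\ov\Om\subset\wt\Om$ be the image of $\Om_A$. It contains the subspace $dA$ of
exact forms. The following formula is well known (see \cite{Greuel}, \cite{DG}); we
include the short proof.

\begin{lem}\label{diff-lem}
One has $\mu-\tau=\dim\ov\Om/dA$.
\end{lem}

\begin{proof}
We can assume that $x_0$ is nonzero on every branch. Let $p_j$ be $(-1)^j$ times the
minor of the Jacobian matrix obtained by deleting the $j$th column, and let
$I=(p_0,\ldots,p_{n-1})\subset A$. Then $p_0$ is a nonzerodivisor, and
$dx_j=(p_j/p_0)dx_0$ on the normalization. The dualizing module is
$\om=A\cdot dx_0/p_0$, so $\om/\ov\Om\simeq A/I$.

The cokernel of the square matrix with determinant $p_0$ has the same dimension as
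$A/(p_0)$. By Cramer's rule, the class of the remaining column in this cokernel has
annihilator $(p_0):I$. Hence,
$$\tau=\dim\bigl((p_0):I\bigr)/(p_0)=\dim A/I=\dim\om/\ov\Om,$$
where the second equality is duality over the Gorenstein Artinian ring $A/(p_0)$. On the
other hand, $\dim\om/\wt\Om=\delta$, and integration shows that
$\dim\wt\Om/dA=\delta-r+1$. Thus, $\dim\om/dA=\mu$ by \eqref{Milnor-eq}.
\end{proof}

\subsection{Ordinary singularities}\label{ord-sec}

Let $2\le d_1\le\ldots\le d_{n-1}$. We say that $A$ is {\it ordinary of type}
$(d_1,\ldots,d_{n-1})$ if the initial form $F_i$ of $f_i$ has degree $d_i$ for every $i$,
and the scheme $X\subset\P^{n-1}$ given by $F_1=\ldots=F_{n-1}=0$ is finite and reduced.
Throughout the paper we use the notation
$$e_i=d_i-1,\quad N=e_{n-1},\quad a=\sum_{i=1}^{n-2}e_i,\quad
b=\sum_{i=1}^{n-2}e_i^2,\quad m=\prod_{i=1}^{n-2}d_i.$$
We also need the boxes
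$$\Pi=\prod_{i=1}^{n-1}\{0,\ldots,e_i\},\qquad \Pi'=\prod_{i=1}^{n-2}\{0,\ldots,e_i\}.$$
For a point $u$ of either box we denote by $|u|$ the sum of its coordinates.

Let us choose the coordinates so that $x_0$ does not vanish on $X$, and set $t=x_0$,
$y_j=x_j/x_0$. Thus, $X$ is a subset of the affine space with coordinates
$y=(y_1,\ldots,y_{n-1})$. Let $V_j\subset\C^X$ be the space of restrictions to $X$ of
polynomials in $y$ of degree $\le j$ (so $V_j=0$ for $j<0$), and let $h_j=\dim V_j$.

\begin{lem}\label{ord-lem}
Let $A$ be an ordinary singularity.

\noindent
(i) One has $\wt A=\C^X[[t]]$ and $\mg^j=A\cap t^j\wt A$. The associated graded ring of
$A$ is
$$A_0=\C[x_0,\ldots,x_{n-1}]/(F_1,\ldots,F_{n-1})\simeq\bigoplus_j V_jt^j.$$

\noindent
(ii) One has $r=m(N+1)$ and $h_j=\#\{u\in\Pi : |u|\le j\}$. In particular,
$$h_j+h_{N+a-1-j}=r.$$

\noindent
(iii) One has $\mu=m\bigl(N(N+a)+a-1\bigr)+1$.
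\end{lem}

\begin{proof}
(i) Since $F_1,\ldots,F_{n-1}$ is a regular sequence, we have $\gr A=A_0$. This ring is
Cohen--Macaulay and generically reduced, hence it is reduced and equal to
$\bigoplus V_jt^j$. The implicit function theorem, applied to the equations
$t^{-d_i}f_i(t,ty)=0$ at each point of $X$, gives a homomorphism $A\to\C^X[[t]]$. On the
associated graded rings it induces the inclusions $V_j\subset\C^X$, which are equalities
for $j\gg0$. This implies the remaining assertions.

\noindent
(ii) The Hilbert series of $A_0$ is $(1-z)^{-1}\prod_i(1+z+\ldots+z^{e_i})$, which gives
the formulas for $h_j$ and $r$. The last identity follows from the symmetry
$u_i\mapsto e_i-u_i$ of $\Pi$.

\noindent
(iii) We have $\delta=\sum_{j\ge0}(r-h_j)=\sum_{u\in\Pi}|u|=r(N+a)/2$. Now we apply
\eqref{Milnor-eq}.
\end{proof}

For a subspace $M\subset\wt\Om=\C^X[[t]]dt$ and $j\ge1$ we denote by
$\gr_jM\subset\C^X$ the space of coefficients of $t^{j-1}dt$ in the elements of
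$M\cap t^{j-1}\wt\Om$. By Lemma \ref{ord-lem}(i), we have $\gr_j(dA)=V_j$, and $dA$
contains $t^j\wt\Om$ for $j\gg0$. Thus, Lemma \ref{diff-lem} takes the form
\begin{equation}\label{gr-eq}
\mu-\tau=\sum_{j\ge1}\dim\,(\gr_j\ov\Om)/V_j.
\end{equation}

\section{A lower bound for the Tjurina number}\label{bound-sec}

In this section $A$ is an arbitrary ordinary singularity of type $(d_1,\ldots,d_{n-1})$.

\subsection{Filtration argument}

We grade $\Om_{A_0}$ by setting $\deg dx_j=1$. Since $A_0$ is a reduced complete
intersection, we have an exact sequence
$$0\to\bigoplus_{i=1}^{n-1}A_0(-d_i)\to A_0(-1)^n\to\Om_{A_0}\to0.$$
Hence, for $j\ge1$ the number $T_j:=\dim(\Om_{A_0})_j-h_j$ is given by
\begin{equation}\label{T-eq}
T_j=nh_{j-1}-\sum_{i=1}^{n-1}h_{j-d_i}-h_j.
\end{equation}

\begin{prop}\label{bound-prop}
For every $k\ge1$ one has
$$\mu-\tau\le\Gamma(k):=\sum_{j=1}^kT_j+\sum_{j\ge k+2}(r-h_j).$$
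\end{prop}

\begin{proof}
The space $\mg^{j-1}\Om_A/\mg^j\Om_A$ is a quotient of $(\Om_{A_0})_j$. Also, the map
$d:\mg/\mg^{k+1}\to\Om_A/\mg^k\Om_A$ is injective, because its composition with the map to
$\wt\Om/t^k\wt\Om$ is injective by Lemma \ref{ord-lem}(i). Therefore,
$$\dim\Om_A/(dA+\mg^k\Om_A)\le\sum_{j=1}^kT_j.$$
Next, for $g\in\mg^k$ the image of the form $g\,dx_i$ lies in $t^k\wt\Om$, and its
coefficient of $t^kdt$ belongs to $V_{k+1}=\gr_{k+1}(dA)$. Hence, the image of
$\mg^k\Om_A$ in $\wt\Om/dA$ is contained in $(dA+t^{k+1}\wt\Om)/dA$, a space of dimension
$\sum_{j\ge k+2}(r-h_j)$. Adding the two estimates and using Lemma \ref{diff-lem}, we
get the result.
\end{proof}

\subsection{Calculations}

Let us set
$$Q=\frac34N^2+\frac12Na+\frac14a^2+\frac5{12}b,\qquad
S(k)=\sum_{u\in\Pi'}\ \sum_{i=1}^{n-2}\binom{(e_i+|u|-k)_+}{2}.$$

\begin{lem}\label{calc-lem}
For $a\le k\le N$ one has
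$$\mu-\Gamma(k)\ge
m\Bigl(Q+N+\frac56a-\frac34-\Bigl(k-\frac{N-1}{2}\Bigr)^2\Bigr)-S(k),$$
with equality if $k<N$.
\end{lem}

\begin{proof}
By Lemma \ref{ord-lem}(ii), we have $\sum_{j<l}h_j=\sum_{u\in\Pi}(l-|u|)_+$ and
$\sum_{j\ge l}(r-h_j)=\sum_{u\in\Pi}(|u|-l)_+$. Summing \eqref{T-eq} over
$1\le j\le k$ we obtain
$$\Gamma(k)=1-h_k+\sum_{u\in\Pi}
\Bigl(\sum_{i=1}^{n-1}\min\bigl(e_i,(k-|u|)_+\bigr)+(|u|-k-2)_+\Bigr).$$
Let us fix $u'\in\Pi'$ and sum over the last coordinate $l\in\{0,\ldots,N\}$ of
$u=(u',l)$. Set $v=k-|u'|$, so that $0\le v\le N$. The contribution to $h_k$ is $v+1$,
and
\begin{align*}
&\sum_l\min\bigl(N,(v-l)_+\bigr)=\frac{v(v+1)}2,\\
&\sum_l\min\bigl(e_i,(v-l)_+\bigr)=e_iv-\binom{e_i}2+\binom{(e_i-v)_+}{2}
\quad\text{for } i\le n-2,\\
&\sum_l(l-v-2)_+\le\frac{(N-v-1)(N-v-2)}2,
\end{align*}
where the last line is an equality for $v<N$. Hence,
$$\Gamma(k)\le1+S(k)+\sum_{u'\in\Pi'}
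\Bigl(v^2-(N-a-1)v+\frac{N^2-3N}2-\frac{b-a}2\Bigr),$$
with equality if $k<N$. As $u'$ runs through the $m$ points of $\Pi'$, the quantity $v$
has mean $k-a/2$ and variance $\sum_{i\le n-2}e_i(e_i+2)/12=(b+2a)/12$. Thus, the mean
of the expression in parentheses is
$$\Bigl(k-\frac{N-1}2\Bigr)^2+\frac14N^2+\frac12Na-\frac14a^2-\frac5{12}b
-N+\frac16a-\frac14.$$
It remains to subtract from the value of $\mu$ given by Lemma \ref{ord-lem}(iii).
\end{proof}

We will be mostly interested in the types satisfying
\begin{equation}\label{range-eq}
N\ge2(a+e_{n-2}-1).
\end{equation}
For such a type let us set
\begin{equation}\label{tau0-eq}
\tau_0=m\Bigl(Q+N+\frac56a-1+\frac{\epsilon}4\Bigr),
\end{equation}
where $\epsilon=0$ for even $N$ and $\epsilon=1$ for odd $N$.

\begin{cor}\label{bound-cor}
Assume that \eqref{range-eq} holds, and let $k=\lfloor N/2\rfloor$. Then
$\tau\ge\mu-\Gamma(k)=\tau_0$.
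\end{cor}

\begin{proof}
We have $a\le a+e_{n-2}-1\le k<N$. In particular, $e_i+|u|-k\le1$ for $i\le n-2$ and
$u\in\Pi'$, so $S(k)=0$. Now we apply Proposition \ref{bound-prop} and Lemma
\ref{calc-lem}.
\end{proof}

\section{Curves on a cone}\label{cone-sec}

\subsection{Differentials on the cone}\label{Gauss-sec}

Assume that the forms $F_1,\ldots,F_{n-2}$ define a smooth curve $Y\subset\P^{n-1}$, and
let $R=\C[x_0,\ldots,x_{n-1}]/(F_1,\ldots,F_{n-2})$. For $i<j$ we denote by $\Delta_{ij}$
the maximal minor of the Jacobian matrix of $F_1,\ldots,F_{n-2}$ obtained by deleting
the columns $i$ and $j$. These minors have degree $a$. Let $J\subset R$ be the ideal
that they generate.

The smooth surface $\Spec(R)\setminus\{0\}$ carries the Poincar\'e residue $2$-form
$\Theta$, which vanishes nowhere and satisfies $dx_i\wedge dx_j=\pm\Delta_{ij}\Theta$.
Contracting with the Euler field $E=\sum x_i\partial/\partial x_i$ we get
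\begin{equation}\label{Gauss-eq}
x_idx_j-x_jdx_i=\pm\Delta_{ij}\cdot\iota_E\Theta.
\end{equation}
On the affine part $x_0\ne0$ of $Y$ we have a similar residue $1$-form $\eta$, for which
$dy_j=\pm\Delta_{0j}(1,y)\eta$. Since $x_0dx_j-x_jdx_0=t^2dy_j$, the case $i=0$ of
\eqref{Gauss-eq} shows that in the coordinates $(t,y)$ one has
\begin{equation}\label{eta-eq}
\iota_E\Theta=\pm t^{2-a}\eta.
\end{equation}

\begin{lem}\label{J-lem}
(i) For $1\le j\le N$ one has $\dim J_{j+a-2}=T_j$.

\noindent
(ii) For $j\ge a+e_{n-2}$ one has $J_{j+a-2}=R_{j+a-2}$.
\end{lem}

\begin{proof}
We have an exact sequence
$$0\to\bigoplus_{i=1}^{n-2}R(-d_i)\to R(-1)^n\to\Om_R\to0.$$
Since $R$ is Cohen--Macaulay of dimension two, $\Om_R$ has positive depth at the vertex,
so it embeds into the space of $1$-forms on $\Spec(R)\setminus\{0\}$. Let $K$ be the
kernel of $\iota_E:\Om_R\to R$. If $\beta\in K$ has degree $j\ge1$ then Cartan's formula
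gives $j\beta=\iota_E\,d\beta$. Hence, $K$ is generated by the forms $x_idx_l-x_ldx_i$,
and \eqref{Gauss-eq} identifies $K_j$ with $J_{j+a-2}$. The map $\iota_E$ is surjective
in positive degrees. Therefore, setting $H(l)=\dim R_l$, we obtain
\begin{equation}\label{J-eq}
\dim J_{j+a-2}=nH(j-1)-\sum_{i=1}^{n-2}H(j-d_i)-H(j)\quad\text{for } j\ge1.
\end{equation}
Since $H(l)=h_l$ for $l\le N$, comparing with \eqref{T-eq} we get (i).

Next, we have $H(l)=\sum_{u\in\Pi'}(l+1-|u|)_+$, which equals $m(l+1-a/2)$ for
$l\ge a-1$. If $j\ge a+e_{n-2}$ then this formula applies to all the terms on the right
of \eqref{J-eq}, and gives
$$\dim J_{j+a-2}=m(j-1+a/2)=H(j+a-2).$$
This proves (ii).
\end{proof}

\subsection{Real tangent cones}

Let us say that a collection of forms $F_1,\ldots,F_{n-1}$ of degrees
$d_1,\ldots,d_{n-1}$ is {\it totally real} if the following conditions hold: the forms
have real coefficients; the first $n-2$ of them define a smooth curve $Y$; the scheme
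$X$ consists of $d_1\cdots d_{n-1}$ distinct real points with $x_0\ne0$.

\begin{lem}\label{real-lem}
Totally real collections exist for all degrees.
\end{lem}

\begin{proof}
The forms $F_i=\prod_{c=1}^{d_i}(x_i-cx_0)$ satisfy all the conditions except for the
smoothness of $Y$. By the implicit function theorem and B\'ezout's theorem, these
conditions persist under small real perturbations. The smoothness of $Y$ is a nonempty
Zariski open condition, and a real ball is Zariski dense in the space of coefficients.
\end{proof}

\begin{thm}\label{min-thm}
Assume that the type $(d_1,\ldots,d_{n-1})$ satisfies \eqref{range-eq}. Then the minimal
Tjurina number of an ordinary singularity of this type is the number $\tau_0$ given by
\eqref{tau0-eq}. It is attained by the curve
\begin{equation}\label{curve-eq}
F_1=\ldots=F_{n-2}=0,\qquad F_{n-1}+x_0^{d_{n-1}+1}=0
\end{equation}
for every totally real collection $F_1,\ldots,F_{n-1}$.
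\end{thm}

\begin{proof}
Set $k=\lfloor N/2\rfloor$. By Corollary \ref{bound-cor} and Lemma \ref{real-lem}, it is
enough to show that $\mu-\tau\ge\Gamma(k)$ for the curve \eqref{curve-eq}. We will do
this by estimating the terms of \eqref{gr-eq}.

\noindent
{\bf Step 1}. We begin by producing elements of $\gr_j\ov\Om$. Let $D$ be the Jacobian
determinant of the polynomials $F_1(1,y),\ldots,F_{n-1}(1,y)$ with respect to $y$. It
takes nonzero real values on $X$. Let $W_i\subset V_i$ be the image of $J_i$ under the
restriction map $R_i\to V_i$. We claim that
\begin{equation}\label{inclusion-eq}
\gr_j\ov\Om\supset V_j+D^{-1}W_{j+a-3}.
\end{equation}
Indeed, in the coordinates $(t,y)$ the normalization of \eqref{curve-eq} is given by
$$y\in Y,\qquad t=-F_{n-1}(1,y).$$
On $Y$ we have $dF_{n-1}(1,y)=\pm D\eta$, so $\eta=\pm dt/D$ on the normalization, with
the same sign on all branches. Let $q\in J_{j+a-3}$. By \eqref{Gauss-eq}, the form
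$q\cdot\iota_E\Theta$ comes from $\Om_R$, so its restriction to our curve lies in
$\ov\Om$. By \eqref{eta-eq}, this restriction is
$$\pm t^{j-1}q(1,y)\,\eta=\pm\frac{q(1,y)}{D}\,t^{j-1}dt,$$
which proves the claim.

\noindent
{\bf Step 2}. Next, we describe the right-hand side of \eqref{inclusion-eq} modulo
$V_j$. The Euler--Jacobi formula (see \cite[Ch.\ 5, Sec.\ 2]{GH}) states that
$$\sum_{P\in X}\frac{g(P)}{D(P)}=0\quad\text{for } g\in V_{N+a-1}.$$
Let us set $i=j+a-3$ and $i'=N+a-1-j$. Then $V_j$ is orthogonal to $D^{-1}V_{i'}$ with
respect to the standard bilinear form on $\C^X$. By Lemma \ref{ord-lem}(ii), these
subspaces have complementary dimensions, so $V_j=(D^{-1}V_{i'})^\perp$. Hence, the
dimension of $(V_j+D^{-1}W_i)/V_j$ equals the rank of the restriction to
$W_i\times V_{i'}$ of the form
$$\langle q,g\rangle=\sum_{P\in X}\frac{q(P)g(P)}{D(P)^2}.$$
This form is positive definite on $\R^X$, and every subspace $V_l$ is defined over $\R$.
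Therefore, the form is nondegenerate on every $V_l$. Since the subspaces $V_l$ are
nested, the pairing between $V_i$ and $V_{i'}$ has zero kernel in $V_i$ if $i\le i'$,
and zero kernel in $V_{i'}$ if $i\ge i'$. Note that $i-i'=2j-N-2$.

\noindent
{\bf Step 3}. Assume that $2\le j\le k+1$. Then $i\le i'$, so the rank in Step 2 is
$\dim W_i$. Since $a\le k$, we have $i\le k+a-2\le N$, so the map $R_i\to V_i$ is
injective. Using Lemma \ref{J-lem}(i) we get
$$\dim\,(\gr_j\ov\Om)/V_j\ge\dim J_{j+a-3}=T_{j-1}.$$
Now assume that $j\ge k+2$. Then $i\ge i'$, and $j-1\ge a+e_{n-2}$ by \eqref{range-eq}.
By Lemma \ref{J-lem}(ii), we have $W_i=V_i$, so
$$\dim\,(\gr_j\ov\Om)/V_j\ge h_{i'}=r-h_j.$$
Summing over $j$ we obtain $\mu-\tau\ge\Gamma(k)$, as required.
\end{proof}

\section{The ratio $\mu/\tau$}\label{ratio-sec}

\subsection{Counterexamples to the bound $4/3$}

\begin{ex}\label{main-ex}
Let $n=3$, $(x_0,x_1,x_2)=(x,y,z)$, and
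$$F_1=\prod_{c=1}^9(y-cx)+z^9,\qquad F_2=\prod_{c=1}^{45}(90z-cx).$$
The plane curve $F_1=0$ is smooth, since $\prod_{c=1}^9(y-cx)$ has no multiple factors.
At the points $1/2,3/2,\ldots,19/2$ the polynomial $p(y)=\prod_{c=1}^9(y-c)$ has
alternating signs and absolute value at least $1/4$. For $1\le c\le45$ we have
$0<(c/90)^9<1/4$, so $p(y)+(c/90)^9$ has nine distinct real roots. Hence, the collection
$F_1,F_2$ is totally real. Here $N=44$, $a=8$, $b=64$, $m=9$, and \eqref{range-eq}
holds. By Lemma \ref{ord-lem}(iii) and Theorem \ref{min-thm}, the curve
$F_1=F_2+x^{46}=0$ has
$$\mu=20656,\qquad\tau=15483,\qquad 3\mu=61968>61932=4\tau.$$
One can also check the difference $\mu-\tau=\Gamma(22)$ directly. The ring $R/J$ is the
Milnor algebra of $F_1$, of dimension $8^3$ and top degree $21$, so
$$\Gamma(22)=\sum_{l\le28}H(l)-8^3+\sum_{l\le27}H(l)=2955-512+2730=5173.$$
\end{ex}

To find the largest ratios given by Theorem \ref{min-thm}, let us set $c=c_n$ and
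denote by $\xi_n$ the positive root of the equation $c\xi(\xi+2)=1/4$. Then
$$\theta_n:=\frac12+2c\xi_n=\frac12-2c+\sqrt{4c^2+c}=\rho_n^{-1}.$$
Comparing coefficients one checks the identity
$$\frac34N^2+\frac12Na+ca^2=\theta_nN(N+a)+c(a-\xi_nN)^2.$$
Since $b\ge a^2/(n-2)$, it follows that
\begin{equation}\label{square-eq}
Q\ge\theta_nN(N+a)+c_n(a-\xi_nN)^2,
\end{equation}
with equality if $d_1=\ldots=d_{n-2}$. The same identity shows that
$\theta_n=3/4-c_n\xi_n^2<3/4$, and that $\theta_n$ is the minimum of
$(3/4+\xi/2+c_n\xi^2)/(1+\xi)$ over $\xi\ge0$. Since $c_n$ decreases to $1/4$, the
sequence $\theta_n$ decreases to $1/\sqrt2$.

\begin{thm}\label{ratio-thm}
For every $n\ge3$ there exists a sequence of ordinary complete intersection curve
singularities of embedding dimension $n$ for which $\mu/\tau$ tends to $\rho_n>4/3$. In
particular, no constant smaller than $\sqrt2$ bounds $\mu/\tau$ for all complete
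intersection curves.
\end{thm}

\begin{proof}
Set $q=n-2$. For $\xi=q/(2q+2)$ we have
$$c_n\xi(\xi+2)=\frac{(3q+5)(5q+4)}{48(q+1)^2}>\frac{15}{48}>\frac14,$$
so $\xi_n<q/(2q+2)$. Given $e\ge1$, let us take $d_1=\ldots=d_{n-2}=e+1$, so that
$a=qe$, and let $N=\lceil a/\xi_n\rceil$. Then $N>2(a+e)$, so \eqref{range-eq} holds. By
Theorem \ref{min-thm}, there is an ordinary singularity of this type with $\tau=\tau_0$.
As $e\to\infty$ we have $a/N\to\xi_n$, and Lemma \ref{ord-lem}(iii) and \eqref{tau0-eq}
give
$$\mu/m=N(N+a)+O(N),\qquad\tau_0/m=Q+O(N).$$
Since \eqref{square-eq} is an equality in our case, $\tau_0/\mu$ tends to $\theta_n$.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{optimal-thm}
Let $A$ be an ordinary singularity in $\C^n$. Assume that either $n=3$ or the type of
$A$ satisfies \eqref{range-eq}. Then $\mu/\tau<\rho_n$. In particular, the supremum of
$\mu/\tau$ over all ordinary singularities in $\C^3$ is $(10+4\sqrt{22})/21$.
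\end{thm}

\begin{proof}
Since $m\ge2$, Lemma \ref{ord-lem}(iii) gives
\begin{equation}\label{mu-bound-eq}
\mu\le m\bigl(N(N+a)+a-1/2\bigr).
\end{equation}
Assume first that $N\ge2a$; this is automatic under \eqref{range-eq}. Then we can apply
Proposition \ref{bound-prop} and Lemma \ref{calc-lem} with $k=\lfloor N/2\rfloor$, which
gives
$$\tau\ge m(Q+N+5a/6-1)-S(k).$$
Using \eqref{square-eq}, \eqref{mu-bound-eq} and the inequality $\theta_n<5/6$, we
deduce that
$$\tau-\theta_n\mu>mc_n(a-\xi_nN)^2-S(k).$$
If $S(k)=0$ then we are done. This covers all the types satisfying \eqref{range-eq}.

Now let $n=3$, so that $m=a+1$, $b=a^2$, $c_3=2/3$ and $\xi_3=\sqrt{11/8}-1<1/5$. For
$k\ge a$ we have
$$S(k)=\binom{(2a-k+1)_+}{3}.$$
Still assuming that $N\ge2a$ and $k=\lfloor N/2\rfloor$, let us set $w=2a-k\le a$. If
$S(k)\ne0$ then $w\ge2$. Hence, $N\ge4$ and $k\ge2N/5>2\xi_3N$, so that
$0<w<2(a-\xi_3N)$. Therefore,
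$$S(k)\le\frac{w^3}6\le\frac{mw^2}6\le\frac23m(a-\xi_3N)^2,$$
and again $\tau>\theta_3\mu$.

It remains to consider the case $n=3$, $a\le N<2a$. Here we take $k=a$, so that
$S(k)=ma(a-1)/6$. Proposition \ref{bound-prop} and Lemma \ref{calc-lem} give
$$\tau\ge\frac m2\bigl(N^2+3Na-a^2+3N-2\bigr).$$
Together with \eqref{mu-bound-eq} this implies that
$$\tau-\frac34\mu\ge m\Bigl(\frac{(N-a)(2a-N)}4+\frac32N-\frac34a-\frac58\Bigr)>0,$$
so in this case $\mu/\tau<4/3<\rho_3$.

The last assertion follows from Theorem \ref{ratio-thm}, since
$\theta_3=(2\sqrt{22}-5)/6$.
\end{proof}

\begin{rems}
1. For $n=3$ and a type satisfying \eqref{range-eq} our formulas give
$$4\tau_0-3\mu=(a+1)\Bigl((4-a)N+\frac{8a^2+a}3-1+\epsilon\Bigr)-3,$$
where $a=d_1-1$. Thus, in this range the bound $4/3$ holds for $d_1\le5$, while for
every $d_1\ge6$ it fails for all sufficiently large $d_2$. For $d_1=6$ the first failure
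occurs at $d_2=69$.

\noindent
2. We do not know whether $\mu/\tau<\rho_n$ holds for all complete intersection curves
in $\C^n$, or even whether $\mu/\tau<\sqrt2$ always holds. The argument of Section
\ref{bound-sec} needs the tangent cone to be a reduced complete intersection.
\end{rems}

\end{document}
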